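\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}

\title{A direct proof of $\ell_\infty$ guarantees for linear hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhar and Dvir proved that a random linear map $L:\F_q^n\to\F_q^t$ splits any sufficiently large set $S$ into buckets that all have nearly the same size. We give a short, self-contained proof. Earlier proofs pass from unbalanced buckets to unbalanced subflats, and from these to Furstenberg sets. We instead interpolate a polynomial whose order of vanishing is slightly raised, or slightly lowered, on $S$, and count its roots along each bucket. The argument is the same over every finite field. It shows that an average bucket size of $O(qt/(\tau^2\delta))$ gives relative error $\tau\le 1$ with probability $1-\delta$, and it implies the hashing theorems of Dhar and Dvir with their stated constants. Over $\F_2$ we give a second proof, half a page long, that uses no polynomials.
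\end{abstract}

\section{Introduction}

Fix a set $S\subset\F_q^n$. A linear map $L:\F_q^n\to\F_q^t$ splits $S$ into $q^t$ buckets, whose sizes and average size we denote by
\[
N_a=|S\cap L^{-1}(a)|\quad(a\in\F_q^t),\qquad \mu=|S|/q^t .
\]
The quantity $\log_q\mu$ is the entropy lost in hashing. The Leftover Hash Lemma \cite{ILL} says that, for random $L$ and large $\mu$, \emph{most} buckets have size close to $\mu$. Dhar and Dvir \cite{DD} showed that a modest increase in $\mu$ makes this true of \emph{all} buckets.

Call $L$ \emph{$\tau$-balanced} for $S$ if $|N_a-\mu|\le\tau\mu$ for every $a$. If $U_S$ is a uniform element of $S$, this says exactly that $L(U_S)$ is $\tau q^{-t}$-close to uniform in the $\ell_\infty$ norm. We give a simple proof of the Dhar--Dvir theorem, in the following sharper form.

\begin{theorem}[Main theorem (informal)]
Let $\tau,\delta\in(0,1)$. If $\mu\ge Cqt/(\tau^2\delta)$, where $C$ is an absolute constant, then a $(1-\delta)$-fraction of the linear maps $\F_q^n\to\F_q^t$ are $\tau$-balanced for $S$. In particular, over $\F_2$ an entropy loss of $\log_2\bigl(\log_2|S|/(\tau^2\delta)\bigr)+O(1)$ suffices.
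\end{theorem}

The proof in \cite{DD} has two halves. The first uses concentration, anti-concentration and averaging over subspaces to turn unbalanced buckets into a small Furstenberg set. The second rules out such a set by the polynomial method, through a rank estimate for evaluation matrices over $\F_q(t_1,t_2)$. Further reductions then handle $\F_2$ and remove the dependence on $n$. The simplest later proof we know is due to Lund \cite{Lund}. It streamlines the first half, works over every field, and quotes the second half from \cite{DD} and from Kumar and Mon \cite{KM}.

Our proof dispenses with the first half. We apply the polynomial method to $S$ itself, using the multiplicity gaps of Kumar and Mon with either sign: a positive gap excludes heavy buckets and a negative gap excludes light ones. The second half also becomes shorter. We view each bucket as a \emph{curve} in a space of dimension $t+1$, and then all that is needed is to count monomials and to count roots of univariate polynomials. No Kakeya or Furstenberg estimate is assumed.

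\paragraph{Paper organization:} Section~\ref{sec-formal} has the precise statements and derives the theorems of \cite{DD} from them. Section~\ref{sec-kakeya} sets up notation and credits the ideas we borrow. Section~\ref{sec-overview} outlines the argument and states its one main lemma. Section~\ref{sec-proof} deduces the main theorem from that lemma and gives the separate proof for $\F_2$. The lemma is proved in Section~\ref{sec-poly}.

\section{Formal statement of our results}\label{sec-formal}

One statement covers all fields and all $\tau>0$.

\begin{theorem}\label{thm-main}
Let $q$ be a prime power, $1\le t<n$, $\tau>0$ and $\delta\in(0,1)$. Suppose that $S\subset\F_q^n$ satisfies
\[
\mu=\frac{|S|}{q^t}\ \ge\ 12\,q\,(t+1)\,\frac{1+\tau}{\tau^2\delta}.
\]
Then at least a $(1-\delta)$-fraction of the surjective linear maps $\F_q^n\to\F_q^t$ are $\tau$-balanced for $S$.
\end{theorem}

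The case $t=r-3$ of the next corollary is the main theorem of Dhar and Dvir \cite[Theorem~2.1]{DD}.

\begin{corollary}
Let $\tau>0$, $\delta\in(0,1)$ and $q\ge32\max\bigl(n(1+\tau)/(\tau\delta)^2,\,n\bigr)$. Let $S\subset\F_q^n$ satisfy $q^r<|S|\le q^{r+1}$ with $4\le r\le n-1$, and let $t\in\{r-3,r-2\}$. Then at least a $(1-\delta)$-fraction of the surjective linear maps $\F_q^n\to\F_q^t$ are $\tau$-balanced for $S$.
\end{corollary}

\begin{proof}
We have $\mu>q^2\ge 32qn(1+\tau)/(\tau^2\delta)$ and $n\ge t+1$.
\end{proof}

Theorem~\ref{thm-main} includes $q=2$. For that field our second proof gives a slightly better constant.

\begin{theorem}\label{thm-binary}
When $q=2$, the conclusion of Theorem~\ref{thm-main} holds whenever $\mu\ge 8t(1+\tau)/(\tau^2\delta)$.
\end{theorem}

\paragraph{The other variants in \cite{DD}:} These also follow by substitution. Write $\kappa=(1+\tau)/(\tau^2\delta)$.
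\begin{itemize}
\item The hypotheses of \cite[Theorem~2.5]{DD}, the version for $\tau>1$, give $q\ge\max(20,\kappa n)$ and $\mu>q^3$. Hence $\mu>20q\kappa n$, and Theorem~\ref{thm-main} applies.
\item Those of \cite[Theorem~3.4]{DD}, with $C_\eta=12$, give $q^\eta\ge12\kappa n$ and $\mu>q^{2+\eta}$. Here $\mu\ge q^{1+\eta}$ would already be enough.
\item Each of the binary statements \cite[Theorems~2.2, 2.4, 2.6, 2.7]{DD} asks for a valid output length $t\ge\log_2|S|-4\log_2\Lambda$, for an explicit $\Lambda$. In each, the hypotheses give $\Lambda\ge\max(20,\kappa\log_2|S|)$, apart from the trivial case $n=1$. Take $t=\lceil\log_2|S|-4\log_2\Lambda\rceil$, which we may assume is positive. Then $t+1\le\log_2|S|$ and $\mu\ge\Lambda^4/2\ge24\kappa(t+1)$, so either of our theorems applies.
\end{itemize}

\subsection{Some comments}

\paragraph{Tightness:} Fix $\tau,\delta\in(0,1)$. For fixed $q$ the mean $\mu$ must have order at least $t$; see \cite{ADMPT} for $q=2$ and \cite{Lund} in general. For primes $q$ proportional to $t$, Lund \cite{Lund} derives from \cite{KLSS} sets with $\mu=(1+o(1))qt/10$ on which every linear map leaves a bucket empty. So the order $qt$ is optimal in both regimes. We make no such claim about the dependence on $\delta$.

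\paragraph{Prior results on linear hashing:} For $\tau\le1$, Lund \cite{Lund} shows that $\mu\ge192q^j/(\tau^2\delta)$ suffices if $j$ is a positive integer with $q^{j-1}\ge16(t+j)$, and that $\mu\ge32q2^t/(\tau^2\delta)$ always suffices. Theorem~\ref{thm-main} implies both bounds. It has the same order in the two regimes above, and a smaller order when $t$ and $q/t$ both tend to infinity. Over $\F_2$, Jaber, Kumar and Zuckerman \cite{JKZ} used a potential function to place all buckets within constant factors of $\mu$; see also \cite{Bsh}. Doron et al.\ \cite{DLMNRR} obtain relative error $o(1)$ over every field by a second moment argument, but with a much larger entropy loss.

\paragraph{Maps that need not be surjective:} Both theorems also hold for a uniformly random linear map. Indeed, their hypotheses do not depend on the ambient dimension, so we may regard $S$ as a subset of $\F_q^N$ for large $N$. As $N\to\infty$ a uniform linear map $\F_q^N\to\F_q^t$ is surjective with probability tending to $1$, and its restriction to $\F_q^n$ is uniform.

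\paragraph{Sources of high min-entropy:} Our proofs use the indicator function $f$ of $S$ only through $0\le f\le1$ and $\sum_xf(x)=|S|$. Taking $f(x)=q^h\Pr[X=x]$ extends both theorems to any source $X$ with $\max_x\Pr[X=x]\le q^{-h}$, with $q^h$ in place of $|S|$. This case was left for future work in \cite{DD}.

\section{Connection to prior work on Kakeya and Furstenberg sets}\label{sec-kakeya}

Write $\F_q^n=\F_q^k\times\F_q^t$, where $k=n-t\ge1$. A linear map $M:\F_q^k\to\F_q^t$ defines the surjection $L_M(x,y)=y-Mx$, whose fibers are the parallel $k$-flats $\{(x,Mx+a):x\in\F_q^k\}$. Averages $\E$ over finite sets are always uniform, and $u_+=\max(u,0)$.

\begin{definition}
For $g:\F_q^k\times\F_q^t\to[0,\infty)$, let
\[
g^*(M)=\max_{a\in\F_q^t}\ \E_{x}\,g(x,Mx+a),
\qquad
\|g\|=\Bigl(\E_{x,y}\,g(x,y)^{t+1}\Bigr)^{1/(t+1)}.
\]
\end{definition}

The function $g^*$ is a Kakeya maximal function for $k$-flats. Furstenberg sets are the sets whose indicator $g$ has $g^*$ large in many directions. The polynomial method for these problems began with Dvir \cite{Dvir}. It was extended to multiplicities in \cite{DKSS}, to $k$-flats in \cite{KLSS}, and to maximal functions and curves in \cite{EOT}. Dhar \cite{Dhar} used multiplicities to prove maximal estimates.

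The closest precedent for our argument is the work of Kumar and Mon \cite{KM}. They introduced polynomials that vanish everywhere, with higher multiplicity on $S$ than off it, and obtained Furstenberg bounds that control the heaviest bucket. Our treatment of heavy buckets uses this idea. We also borrow from list decoding: interpolation with multiplicities and a weighted degree is due to Guruswami and Sudan \cite{GS}, and multiplicities proportional to given weights to Koetter and Vardy \cite{KV}. What we add is the reversed gap, which bounds the lightest bucket directly, and the description of buckets as curves, which removes the ambient dimension from the argument.

\section{Proof overview}\label{sec-overview}

Everything rests on a maximal inequality whose leading constant is exactly $1$.

\begin{lemma}[Maximal lemma]\label{lem-max}
Let $k,t\ge1$, let $g:\F_q^k\times\F_q^t\to[0,\infty)$ and let $B\ge\|g\|$. For a uniformly random linear map $M:\F_q^k\to\F_q^t$,
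\[
\E_M\bigl(g^*(M)-B\bigr)_+\ \le\ q^{1-k}B .
\]
\end{lemma}

We apply it to $g=1\pm\varepsilon\mathbf 1_S$ with $\varepsilon$ small. To first order in $\varepsilon$, the norm $\|g\|$ equals the mean of $g$, which records the average bucket. Meanwhile $g^*$ records the heaviest bucket for the sign $+$ and the lightest for the sign $-$. The constant term $1$ cancels in $g^*-B$, leaving a bound on the deviation of the extreme buckets.

To prove the lemma we identify $\F_q^k$ with the field $\F_{q^k}$. Each fiber of $L_M$ becomes the graph of a polynomial map of degree at most $q^{k-1}$, whose top coefficient $w$ is uniformly distributed when $M$ is. We interpolate a polynomial $P$ that vanishes at each point to order proportional to $g$. Counting roots along a fiber bounds the average of $g$ there by $B$, plus an error proportional to the multiplicity at $w$ of the leading part of $P$. The error does not depend on the fiber, and it is small on average over $w$.

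\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-binary}}\label{sec-proof}

Let $k=n-t$, let $f$ be the indicator function of $S$, and let $\rho=\E f=\mu/q^k$. Since $e^u\le1+u+u^2$ for $|u|\le1$, and $f^2\le f$, we have
\begin{equation}\label{eq-exp}
\E\, e^{\sigma\theta f}\le1+(\sigma\theta+\theta^2)\rho
\qquad\text{for }\sigma\in\{-1,1\}\text{ and }0\le\theta\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $A\in\mathrm{GL}_n(\F_q)$ is uniform and independent of $M$, then $L_M\circ A$ is a uniform surjection. It is $\tau$-balanced for $S$ exactly when $L_M$ is $\tau$-balanced for $AS$. Since $|AS|=|S|$, it suffices to prove the theorem for the random map $L_M$, whose bucket sizes are $N_a=\sum_xf(x,Mx+a)$.

Fix a sign $\sigma$ and put
\[
\theta=\frac{\tau}{2(1+\tau)},\qquad
g=1+\frac{\sigma\theta f}{t+1},\qquad
B=1+\frac{(\sigma\theta+\theta^2)\rho}{t+1}.
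\]
As $\theta\le1/2$, we have $g\ge0$ and $1/2\le B\le3/2$. By \eqref{eq-exp} and Bernoulli's inequality,
\[
\|g\|^{t+1}\le\E\, e^{\sigma\theta f}\le1+(\sigma\theta+\theta^2)\rho\le B^{t+1}.
\]
So Lemma~\ref{lem-max} applies. Writing $\Delta=\max_a\sigma(N_a-\mu)$, we have
\[
g^*(M)-B=\frac{\theta}{(t+1)q^k}\,(\Delta-\theta\mu),
\qquad\text{and therefore}\qquad
\E_M(\Delta-\theta\mu)_+\le\frac{3q(t+1)}{2\theta}.
\]
Since $\tau-\theta\ge\tau/2$, Markov's inequality gives
\[
\Pr[\Delta>\tau\mu]\le\frac{3q(t+1)}{2\theta(\tau-\theta)\mu}\le\frac{6q(t+1)(1+\tau)}{\tau^2\mu}\le\frac\delta2 .
\]
Adding the bounds for the two signs completes the proof.
\end{proof}

\subsection{The case of \texorpdfstring{$\F_2$}{F2}}

This proof does not use Lemma~\ref{lem-max}. The exponential potential and the squaring inequality \eqref{eq-square} come from \cite{GHSZ,JKZ}. We center the potential and take its logarithm, after which a single use of Markov's inequality gives the factor $1\pm\tau$.

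\begin{proof}[Proof of Theorem~\ref{thm-binary}]
For $F:\F_2^m\to\R$ let $\Psi(F)=\ln\E_xe^{F(x)}$. For a linear surjection $\pi$ defined on $\F_2^m$ let $\pi_*F(a)=\sum_{\pi(x)=a}F(x)$. If $\pi:\F_2^m\to\F_2^{m-1}$ and $a$ are uniform, then $\pi^{-1}(a)$ is a uniform pair of distinct points. Hence
\begin{equation}\label{eq-square}
\E_\pi e^{\Psi(\pi_*F)}=\E_{x\ne x'}e^{F(x)}e^{F(x')}\le\bigl(\E_xe^{F(x)}\bigr)^2=e^{2\Psi(F)},
\end{equation}
because the omitted diagonal terms have average $\E e^{2F}\ge(\E e^F)^2$. By Jensen's inequality, $\E_\pi\Psi(\pi_*F)\le2\Psi(F)$. Composing $k$ independent maps of this kind gives a uniform surjection $L:\F_2^n\to\F_2^t$, so
\[
\E_L\Psi(L_*F)\le2^k\Psi(F)\qquad\text{for every }F:\F_2^n\to\R .
\]

Let $\theta=2t/(\tau\mu)$, which is at most $1$. Fix a sign $\sigma$ and take $F=\sigma\theta(f-\rho)$. Then \eqref{eq-exp} gives $\Psi(F)\le\theta^2\rho$, so $\E_L\Psi(L_*F)\le\theta^2\mu$. The function $L_*F(a)=\sigma\theta(N_a-\mu)$ has mean zero, so $\Psi(L_*F)\ge0$ by Jensen's inequality. If $\sigma(N_a-\mu)>\tau\mu$ for some $a$, then that term alone gives
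\[
\Psi(L_*F)>\theta\tau\mu-t\ln2>t .
\]
By Markov's inequality this has probability at most $\theta^2\mu/t=4t/(\tau^2\mu)\le\delta/2$. Now add the bounds for the two signs.
\end{proof}

\section{Proof of Lemma~\ref{lem-max} using the polynomial method}\label{sec-poly}

Throughout this section $K=\F_{q^k}$ and $D=q^{k-1}$.

\subsection{Multiplicities}

For a polynomial $P$ over $K$ in $m$ variables and $v\in K^m$, the \emph{multiplicity} $\mult(P,v)$ is the least degree of a monomial appearing in $P(v+Z)$. Two facts follow from the definition. First, requiring $\mult(P,v)\ge r$ imposes $\binom{r+m-1}{m}$ homogeneous linear conditions on the coefficients of $P$. Second, every polynomial map $\phi$ satisfies
\begin{equation}\label{eq-comp}
\mult(P\circ\phi,v)\ge\mult(P,\phi(v)),
\end{equation}
since $\phi(v+Z)-\phi(v)$ has no constant term.

Part (b) below is the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, and part (a) is the inductive step in its usual proof. We need both, so we include the argument.

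\begin{lemma}\label{lem-roots}
Let $H\in K[Z_1,\dots,Z_m]$ be nonzero.
\begin{enumerate}
\item[(a)] If $R(X,Z)=H(Z)X^e+(\text{terms of lower degree in }X)$, then for every $z\in K^m$,
\[
\E_{x\in K}\mult(R,(x,z))\le e/|K|+\mult(H,z).
\]
\item[(b)] $\E_{z\in K^m}\mult(H,z)\le\deg(H)/|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After a translation we may assume $z=0$. Choose a monomial $Z^\alpha$ of $H$ of least degree, so that $|\alpha|=\mult(H,0)$. The coefficient of $Z^\alpha$ in $R$ is a nonzero polynomial $h(X)$ of degree $e$. If $h$ vanishes to order exactly $j_x\ge0$ at $x$, then $X^{j_x}Z^\alpha$ appears in $R(x+X,Z)$. Thus $\mult(R,(x,0))\le j_x+|\alpha|$. Finally, $\sum_xj_x\le e$.

(b) Induct on the number of variables, starting from nonzero constants. A nonzero polynomial $R$ in $m+1$ variables has the form in (a), with $e+\deg H\le\deg R$. Average (a) over $z$ and apply the induction hypothesis to $H$.
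\end{proof}

\subsection{Flats as curves}

Identify $\F_q^k$ with $K$ as an $\F_q$-vector space, so that $g$ is defined on $K\times\F_q^t\subset K^{t+1}$. The trace $\Tr(X)=X+X^q+\dots+X^{D}$ defines an $\F_q$-linear map $K\to\F_q$, which is nonzero since $D<|K|$. So the $|K|$ maps $x\mapsto\Tr(ux)$, $u\in K$, are distinct, and they exhaust the linear functionals on $K$.

A uniform linear map $M:K\to\F_q^t$ therefore has coordinates $\Tr(u_1x),\dots,\Tr(u_tx)$, with the $u_i$ independent and uniform in $K$. For each $a\in\F_q^t$ this gives $Mx+a=\gamma(x)$ for all $x\in K$, where $\gamma\in K[X]^t$ has the form
\begin{equation}\label{eq-curve}
\gamma(X)=wX^D+(\text{terms of lower degree}),\qquad w=(u_1^D,\dots,u_t^D).
\end{equation}
The vector $w$ does not depend on $a$. It is uniform in $K^t$, because $u\mapsto u^D$ permutes $K$.

\subsection{Proving the maximal lemma}

\begin{proof}[Proof of Lemma~\ref{lem-max}]
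By continuity we may assume $B>\|g\|$. Let $d$ be a large integer and put $\lambda=d/(qB)$. Give the monomial $X^iY^\alpha$ of $K[X,Y_1,\dots,Y_t]$ the \emph{weight} $i+D|\alpha|$.

\medskip\noindent\emph{Interpolation.} We claim that some nonzero $P\in K[X,Y]$, with all monomials of weight at most $Dd$, satisfies
\begin{equation}\label{eq-interp}
\mult(P,v)\ge\lambda g(v)\qquad\text{for every }v\in K\times\F_q^t .
\end{equation}
Every monomial with $\lfloor i/D\rfloor+|\alpha|<d$ is allowed, so the number of unknown coefficients is at least $D\binom{d+t}{t+1}\ge Dd^{t+1}/(t+1)!$. As $d\to\infty$ with everything else fixed, the number of linear conditions is
\[
\sum_v\binom{\lceil\lambda g(v)\rceil+t}{t+1}
=\frac{q^{k+t}(\lambda\|g\|)^{t+1}}{(t+1)!}+O(d^t)
=\Bigl(\frac{\|g\|}{B}\Bigr)^{t+1}\frac{Dd^{t+1}}{(t+1)!}+O(d^t).
\]
For large $d$ there are fewer conditions than unknowns, which proves the claim.

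Let $e\le Dd$ be the largest weight of a monomial of $P$. Let $H(Y)$ be the sum of the terms of $P$ of weight $e$, with $X$ set to $1$. These terms have distinct exponents $\alpha$, so $H\ne0$. Also $\deg H\le d$.

\medskip\noindent\emph{Counting roots on a fiber.} Fix $M$ and $a$, and take $\gamma$ and $w$ from \eqref{eq-curve}. We perturb the top coefficient of $\gamma$ by new variables $Z=(Z_1,\dots,Z_t)$ and substitute into $P$:
\[
R(X,Z)=P\bigl(X,\gamma(X)+ZX^D\bigr)=H(w+Z)\,X^e+(\text{terms of lower degree in }X).
\]
By \eqref{eq-interp} and \eqref{eq-comp}, followed by Lemma~\ref{lem-roots}(a) at $z=0$,
\[
\lambda\,\E_x\,g(x,Mx+a)\ \le\ \E_x\mult(R,(x,0))\ \le\ \frac{e}{|K|}+\mult(H,w).
\]
Here $e/|K|\le d/q=\lambda B$. The right side does not depend on $a$, so
\[
\bigl(g^*(M)-B\bigr)_+\le\mult(H,w)/\lambda .
\]
Now average over $M$. Since $w$ is uniform in $K^t$, Lemma~\ref{lem-roots}(b) gives
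\[
\E_M\bigl(g^*(M)-B\bigr)_+\le\frac{d}{\lambda|K|}=q^{1-k}B. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPT} N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank and G.~Tardos. Linear hash functions. \emph{J. ACM} 46(5):667--683, 1999.

\bibitem{Bsh} N.~H. Bshouty. A note on second-order expected maximum-load bounds for binary linear hashing. arXiv:2605.18335, 2026.

\bibitem{Dhar} M.~Dhar. Maximal and $(m,\epsilon)$-Kakeya bounds over $\mathbb Z/N\mathbb Z$ for general $N$. arXiv:2209.11443, 2022.

\bibitem{DD} M.~Dhar and Z.~Dvir. Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. \emph{TheoretiCS} 3, Article 8, 2024. arXiv:2204.01665.

\bibitem{DLMNRR} D.~Doron, T.~Leonov, J.~Mosheiff, H.~Navas, N.~Resch and J.~Ribeiro. Discrepancy for random linear codes. arXiv:2606.24471, 2026.

\bibitem{Dvir} Z.~Dvir. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.} 22:1093--1097, 2009.

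\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM J. Comput.} 42(6):2305--2328, 2013.

\bibitem{EOT} J.~S. Ellenberg, R.~Oberlin and T.~Tao. The Kakeya set and maximal conjectures for algebraic varieties over finite fields. \emph{Mathematika} 56(1):1--25, 2010.

\bibitem{GHSZ} V.~Guruswami, J.~H{\aa}stad, M.~Sudan and D.~Zuckerman. Combinatorial bounds for list decoding. \emph{IEEE Trans. Inform. Theory} 48(5):1021--1034, 2002.

\bibitem{GS} V.~Guruswami and M.~Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory} 45(6):1757--1767, 1999.

\bibitem{ILL} R.~Impagliazzo, L.~A. Levin and M.~Luby. Pseudo-random generation from one-way functions. In \emph{Proc. STOC}, pages 12--24, 1989.

\bibitem{JKZ} M.~Jaber, V.~M. Kumar and D.~Zuckerman. Linear hashing is optimal. In \emph{Proc. STOC}, 2025. arXiv:2505.14061.

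\bibitem{KV} R.~Koetter and A.~Vardy. Algebraic soft-decision decoding of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory} 49(11):2809--2825, 2003.

\bibitem{KLSS} S.~Kopparty, V.~F. Lev, S.~Saraf and M.~Sudan. Kakeya-type sets in finite vector spaces. \emph{J. Algebraic Combin.} 34(3):337--355, 2011.

\bibitem{KM} V.~M. Kumar and G.~Mon. List decoding, linear hashing, and Furstenberg over $\F_q$. arXiv:2609.17020, 2026.

\bibitem{Lund} B.~Lund. Two-sided linear hashing and quadratic density bounds for smooth lattice coverings. arXiv:2609.20351, 2026.

\end{thebibliography}

\end{document}
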